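# Fundamental groups and coregularity: a direct proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Braun and Figueroa proved that the regional fundamental group of a projective klt pair of absolute coregularity $c$ is virtually abelian of rank at most $2c$. We give a short direct proof. It uses no minimal model theory and no RCD spaces, and it assumes neither the Fano case nor the Calabi–Yau case. The main tool is a truncated Bochner inequality on Kähler orbifolds.

## 1. Introduction

We work over $\mathbb C$ with $\mathbb Q$-divisors. Let $(X,D)$ be a projective klt pair, and let $D_{\rm st}=\sum(1-1/m_i)D_i$ be the largest divisor $\le D$ with all $m_i$ positive integers. The group $\pi_1^{\rm reg}(X,D)$ is the quotient of $\pi_1(X_{\rm reg}\setminus\operatorname{Supp}D_{\rm st})$ by the relations $\gamma_i^{m_i}=1$, where $\gamma_i$ is a meridian of $D_i$.

A *completion* of $(X,D)$ is a generalized lc pair $(X,B,\mathbf M)$ with $B\ge D$ and $K_X+B+\mathbf M_X\sim_{\mathbb Q}0$. Thus, on every sufficiently high log resolution $\mu:Y\to X$,
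$$K_Y+B_Y+M\sim_{\mathbb Q}0,\tag{1}$$
where $M$ is nef, $\mu_*B_Y=B$, and $B_Y$ has coefficients $\le1$. An *lc centre* is either $X$ or the image of a coefficient-one component of some $B_Y$. The *coregularity* of a completion is the dimension of a minimal lc centre on a dlt modification. Its minimum over all completions is the *absolute coregularity* of $(X,D)$.

**Theorem 1.** *Let $(X,D)$ be a projective klt pair, and let $V\subset X$ be an lc centre of a completion. Then $\pi_1^{\rm reg}(X,D)$ has a normal subgroup of finite index isomorphic to $\mathbb Z^{2q}$, with $q\le\dim V$. In particular, if $(X,D)$ has absolute coregularity $c$, the rank is at most $2c$.*

The last sentence follows because an lc centre of dimension $c$ on a dlt modification maps onto an lc centre of dimension at most $c$ on $X$.

### Previous results

The statement with the bound $2c$ was conjectured in [BF1] and is the main theorem of [BF2]. The proof there is an induction on dimension. It uses the minimal model program, the generalized canonical bundle formula, dlt models of Fano fibrations, and Braun's local and global finiteness theorems [Bra].

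That induction ends at the Calabi–Yau case, which is a theorem of Fu–Guo–Song–Wang [FGSW2]. They prove that the completed universal cover of the regular locus is an RCD space, building on [Bra] and on Guo–Song–Sturm [GSS], and then apply RCD splitting theory. The same RCD method is used in [Tw] to obtain virtual nilpotence for lc pairs with nef anti-log-canonical class.

### What is new

We replace this whole chain by one argument, which uses none of the results just listed. It also gives the slightly sharper bound $q\le\dim V$. There are three steps.

1. A Zariski open subset of $X$ carries Kähler metrics with $\operatorname{Ric}\omega\ge-\omega$ in arbitrarily small classes (§3).
2. These metrics are incomplete, but the Li–Yau inequality still holds on the relevant cover. The Margulis lemma then gives virtual nilpotence (§§4–5).
3. Every lc centre dominates the Albanese variety. This gives both abelianity and the rank bound (§6).

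The outline is that of Păun's proof in the smooth case [Pău], which builds on [DPS, Cam]. It was adapted to $\pi_1(X)$, through RCD spaces, in [FGSW1].

The new ingredient is Lemma 3. It plays the role of the logarithmic gradient estimate in [GSS], where an $L\log L$ bound on the negative Ricci curvature is assumed. Lemma 3 needs only $L^1$ smallness, and it allows arbitrary monodromy around exceptional divisors. The latter feature removes the need for local finiteness.

### Results used

We use the following four published theorems.

**(AY)** [Aub, Yau]; see [Fau] for orbifolds. Let $\chi$ be a Kähler form and $\Omega$ a smooth volume form on a compact $n$-dimensional orbifold. Then $(\chi+i\partial\bar\partial\varphi)^n=e^\varphi\Omega$ has a smooth solution with $\chi+i\partial\bar\partial\varphi>0$.

**(BGT)** [BGT, Corollary 11.17]. For every $K$ there is $\varepsilon(K)>0$ with the following property. Let a group $G$ act isometrically on a metric space in which every ball of radius $4$ is covered by $K$ balls of radius $1$. Suppose that $\{\gamma:d(x,\gamma x)\le r\}$ is finite for all $x$ and $r$. Then, for every $x$, the set $\{\gamma:d(x,\gamma x)<\varepsilon(K)\}$ generates a virtually nilpotent group.

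**(CP)** [CP, Theorem 3.4]; see also [BP]. Let $g:Y\to S$ be a surjective morphism of projective manifolds with connected fibres. Let $P$ be an snc divisor with coefficients in $[0,1]$, with horizontal part $P^{\rm hor}$. If $K_Y+P$ is pseudo-effective, then so is $K_{Y/S}+P^{\rm hor}$.

**(St)** [Sta, Theorem 7.3]. A group homomorphism that is bijective on $H_1(\cdot,\mathbb Q)$ and surjective on $H_2(\cdot,\mathbb Q)$ is bijective on the successive quotients of the lower central series, after tensoring with $\mathbb Q$.

The other tools are textbook material: resolution and basic properties of klt singularities [KM], the Chern–Lu inequality, interior elliptic estimates, and the heat semigroup of a Riemannian manifold [Gri].

## 2. Notation

Put $G=\pi_1^{\rm reg}(X,D)$, a finitely generated group. We may assume $n=\dim X\ge1$.

Choose $\mu:Y\to X$ as in (1), obtained by blowing up centres of codimension at least two. There is then an effective exceptional divisor $F$ such that $-F$ is $\mu$-ample. Fix an ample divisor $H$ on $X$ with $H-(K_X+D)$ ample, and put $L=\mu^*H$.

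Let $E$ be the reduced exceptional divisor. Let $\Sigma=\sum E_i$ be the snc divisor formed by $E$ and the strict transform of $\operatorname{Supp}B$, and put $Y^\circ=Y\setminus\Sigma$. Let $1-1/m_i$ be the coefficient of $E_i$ in the strict transform of $D_{\rm st}$. In particular, $m_i=1$ if $E_i$ is exceptional.

Let $\mathcal Y$ be the orbifold structure on $Y$ with charts $z_i=w_i^{m_i}$, where $E_i=\{z_i=0\}$. Then
$$G=\pi_1^{\rm orb}(\mathcal Y\setminus E).$$
Let $\tilde Y\to Y^\circ$ be the connected Galois cover defined by $\pi_1(Y^\circ)\twoheadrightarrow G$.

We write $dd^c=i\partial\bar\partial$ and identify a divisor with its class $2\pi c_1$. To a Kähler form $\omega$ we attach the measure $\omega^n$ and the Riemannian metric $2\omega(\cdot,J\cdot)$. Then $\Delta=\operatorname{tr}_\omega dd^c$ is the Laplace–Beltrami operator, and $|\nabla u|=|\partial u|_\omega$ for real $u$. The inequality $\operatorname{Ric}\omega\ge-\omega$ says that the Riemannian Ricci curvature is at least $-1/2$.

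## 3. The metrics

**Proposition 2.** *Fix $\varepsilon\in(0,1)$. Along a sequence $\delta\to0$ there are Kähler metrics $\omega_\delta$ on $\mathcal Y$, with $[\omega_\delta]\to\varepsilon L$, such that:*

*(a) $\operatorname{Ric}\omega_\delta\ge-(1+q_\delta)\omega_\delta$, where $q_\delta\ge0$ is smooth and $\int q_\delta\,\omega_\delta^n\to0$.*

*(b) The $\omega_\delta$ converge in $C^\infty_{\rm loc}(Y^\circ)$ to a Kähler metric $\omega$ with $\operatorname{Ric}\omega\ge-\omega$.*

*(c) There are compactly supported Lipschitz functions $\eta_T:Y^\circ\to[0,1]$ such that $\eta_T\to1$ pointwise and $\int|\nabla\eta_T|^2\omega^n\to0$ as $T\to\infty$.*

The estimates below are standard in kind, and (a) follows Guenancia [Gue]. Throughout the proof, $c$ and $C$ denote positive constants independent of $\delta$.

*Proof.* **The equation.** Write $K_Y+D_Y=\mu^*(K_X+D)$. For small $\tau>0$, put
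$$M'=(1-\varepsilon)M+\varepsilon\mu^*(H-K_X-D)-\tau F,\qquad \sum c_iE_i=(1-\varepsilon)B_Y+\varepsilon D_Y+\tau F.$$
Then $M'$ is ample and all $c_i<1$. Moreover, $c_i\ge1-1/m_i$ unless $E_i$ is exceptional. Setting $a_i=1-m_i(1-c_i)$, we get from (1)
$$K_{\mathcal Y}+\sum a_iE_i/m_i+M'\equiv\varepsilon L.$$
Here all $a_i<1$, and $a_i<0$ only for exceptional $E_i$.

Choose a semipositive form $\theta\in\varepsilon L$ and a Kähler form $\nu\in M'$ on $Y$. Let $s_i$ be a section defining $E_i$, and choose a Hermitian metric with $\sigma_i:=|s_i|^{2/m_i}\le1$. The function $\sigma_i$ is smooth on $\mathcal Y$. Off $E_i$, the form $-dd^c\log\sigma_i$ equals a smooth form $\Theta_i\in E_i/m_i$. Choose a volume form $\Omega$ on $\mathcal Y$ with $\operatorname{Ric}\Omega=-\theta+\nu+\sum a_i\Theta_i$.

The class $\varepsilon L-\sum\tau_iE_i/m_i$ is ample for suitable $\tau_i>0$. A Kähler form on $Y$ becomes Kähler on $\mathcal Y$ after adding a small multiple of $dd^c\sum\sigma_i$. Hence there is a $\theta$-psh function
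$$\psi=\sum\tau_i\log\sigma_i+(\text{smooth on }\mathcal Y),\qquad\psi\le-1,$$
such that $(\theta+dd^c\psi)|_{Y^\circ}$ extends to a Kähler form $\kappa$ on $\mathcal Y$.

By (AY) we can solve
$$\omega_\delta=\theta+\delta\kappa+dd^c\varphi_\delta>0,\qquad\omega_\delta^n=e^{\varphi_\delta}\rho_\delta\Omega,\qquad\rho_\delta=\prod(\sigma_i+\delta)^{-a_i}.$$
With $\Theta_{i,\delta}=\Theta_i+dd^c\log(\sigma_i+\delta)$, this gives
$$\operatorname{Ric}\omega_\delta=-\omega_\delta+\delta\kappa+\nu+\sum a_i\Theta_{i,\delta}.\tag{2}$$

**The bound $|\varphi_\delta|\le C$.** We have $\int\omega_\delta^n\le C$, and $\rho_\delta\ge c$ on a fixed small ball in $Y^\circ$. By Jensen's inequality, the mean of $\varphi_\delta$ on this ball is at most $C$. Since $dd^c\varphi_\delta\ge-C\kappa$, we also have $\int(\sup\varphi_\delta-\varphi_\delta)\kappa^n\le C$. Thus $\varphi_\delta\le C$.

For the lower bound we use an explicit subsolution. Take $\beta>0$ small, with $1-2\beta\ge\max(a_i,0)$ for all $i$. On $Y^\circ$,
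$$\kappa_\beta:=\kappa+dd^c\sum\sigma_i^\beta\ \ge\ \tfrac12\kappa+\beta^2\sum\sigma_i^\beta\, i\partial\log\sigma_i\wedge\bar\partial\log\sigma_i,$$
so $\kappa_\beta^n\ge c\prod\sigma_i^{\beta-1}\Omega$. For small $b>0$, the bounded function $\phi=\exp\big(b\psi+b\sum\sigma_i^\beta\big)$ satisfies $b\phi\le1$ and $\phi^n\ge c\prod\sigma_i^\beta$. Hence $\theta+dd^c\phi\ge b\phi\,\kappa_\beta$, and
$$(\theta+dd^c\phi)^n\ge c\prod\sigma_i^{2\beta-1}\Omega\ge c'\rho_\delta\Omega.$$
Take $s>0$ with $s\theta\le\delta\kappa$. The function $\varphi_\delta-\phi-s\psi$ attains its minimum in $Y^\circ$. At that point $\omega_\delta\ge\theta+dd^c\phi$, so $\varphi_\delta\ge\log c'$ there. Therefore $\varphi_\delta-s\psi\ge\log c'-\sup\phi$ everywhere. Now let $s\to0$.

**Proof of (a).** Put $h_\delta=\sum\delta/(\sigma_i+\delta)$. Convexity of $x\mapsto\log(e^x+\delta)$ gives
$$\Theta_{i,\delta}\ge\frac{\delta}{\sigma_i+\delta}\Theta_i\ge-Ch_\delta\kappa.$$
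So, for $C$ large, the form
$$\Gamma_\delta=\sum_{a_i<0}|a_i|\Theta_{i,\delta}+Ch_\delta\kappa$$
is semipositive, and $\operatorname{Ric}\omega_\delta\ge-\omega_\delta-\Gamma_\delta$ by (2). Put $q_\delta=\operatorname{tr}_{\omega_\delta}\Gamma_\delta$. We must show that $\int\Gamma_\delta\wedge\omega_\delta^{n-1}\to0$.

If $a_i<0$, then $E_i$ is exceptional, so $E_i\cdot L^{n-1}=0$. Hence $\int\Theta_{i,\delta}\wedge\omega_\delta^{n-1}\to0$.

For the remaining term, $\sup(h_\delta/|\psi|)\to0$, so it suffices to bound $\int(-\psi)\kappa\wedge\omega_\delta^{n-1}$. Write $\omega_\delta^{n-1}=(\theta+\delta\kappa)^{n-1}+dd^c\varphi_\delta\wedge S_\delta$, where $S_\delta$ is closed and positive with bounded class. Then
$$\int(-\psi)\kappa\wedge\omega_\delta^{n-1}\le C-\int\varphi_\delta\,dd^c\psi\wedge\kappa\wedge S_\delta.$$
The right side is bounded, because $|\varphi_\delta|\le C$ and $dd^c\psi=(\theta+dd^c\psi)-\theta$ is a difference of closed positive currents.

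**Proof of (b).** Put $v=\operatorname{tr}_{\omega_\delta}\kappa$ and $\lambda=\sum_{a_i<0}|a_i|\log(\sigma_i+\delta)$. For the Laplacian of $\omega_\delta$ on $Y^\circ$, we have
$$\Delta\log v\ge-1-q_\delta-Cv,\qquad\Delta\lambda\ge q_\delta-Cv,\qquad\Delta(\psi-\varphi_\delta)\ge v-n.$$
The first is the Chern–Lu inequality, and the other two follow from the definitions.

For $A$ large, $Q=\log v+\lambda+A(\psi-\varphi_\delta)$ therefore satisfies $\Delta Q\ge v-C$. It attains its maximum at a point of $Y^\circ$, and $v\le C$ at that point. Hence $Q\le C$ everywhere, so $v$ is bounded on compact subsets of $Y^\circ$, uniformly in $\delta$.

By the equation, $\omega_\delta$ is uniformly equivalent to $\kappa$ on these sets. The Evans–Krylov and Schauder estimates give a smoothly convergent subsequence. By (2), its limit satisfies $\operatorname{Ric}\omega=-\omega+\nu$.

**Proof of (c).** Take $\eta_T=(1+\psi/T)_+$. Since $-dd^c\psi\le\theta$,
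$$\int|\nabla\eta_T|^2\omega^n=-\frac1T\int\eta_T\,\Delta\psi\,\omega^n\le\frac nT\int_{Y^\circ}\theta\wedge\omega^{n-1}.$$
The last integral is finite by Fatou's lemma. ∎

## 4. A truncated Bochner inequality

The regular representation of $G$ defines a flat unitary bundle $\mathcal H$ on $\mathcal Y\setminus E$, with fibre $\ell^2(G)$. Its $L^2$ sections are the $L^2$ functions on $\tilde Y$, and its pointwise norm is the $\ell^2$ norm over the sheets. Interior elliptic estimates hold for sections of $\mathcal H$: apply them on each sheet and add the squares. (Summation over sheets is also used in [FGSW2].)

Write $\nabla=\nabla'+\nabla''$ for the decomposition of the covariant derivative into types $(1,0)$ and $(0,1)$. Put $\ell=\log|s_E|^2\le-1$, where $s_E$ defines $E$. Off $E$, the form $-dd^c\ell$ equals a smooth form in the class of $E$.

**Lemma 3.** *Let $\chi$ be a Kähler metric on $\mathcal Y$ with $\operatorname{Ric}\chi\ge-(1+q)\chi$, where $q\ge0$ is smooth. Let $\xi$ be a smooth $\mathcal H$-valued $(1,0)$-form on $\mathcal Y\setminus E$ with $\xi,\nabla''\xi\in L^2$. Then*
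$$\int\frac{|\nabla'\xi|^2}{(1+|\xi|^2)^2}\le\|\xi\|^2+\|\nabla''\xi\|^2+\int q+6n\,E\cdot[\chi]^{n-1}.$$

*Proof.* Put $N=1+|\xi|^2$. Define scalar $(1,0)$-forms by $\alpha_k=\langle\nabla_k\xi,\xi\rangle$ and $\beta_k=\langle\xi,\nabla_{\bar k}\xi\rangle$, so that $\partial N=\alpha+\beta$. In a unitary frame, write $\operatorname{div}\alpha=\sum\nabla_{\bar k}\alpha_k$.

Since $\mathcal H$ is flat, $\sum[\nabla_{\bar k},\nabla_k]\xi=\operatorname{Ric}(\xi)$. Thus
$$\operatorname{Re}\operatorname{div}(\alpha-\beta)=|\nabla'\xi|^2-|\nabla''\xi|^2+\operatorname{Ric}(\xi,\xi).$$
We also have $\operatorname{Re}\langle\alpha-\beta,\partial N\rangle=|\alpha|^2-|\beta|^2\le(N-1)|\nabla'\xi|^2$. Together with $|\xi|^2/N\le1$, this gives
$$\operatorname{Re}\operatorname{div}\frac{\alpha-\beta}N\ \ge\ \frac{|\nabla'\xi|^2}{N^2}-|\nabla''\xi|^2-|\xi|^2-q.\tag{3}$$

Integrate (3) against $\eta=(1+\ell/T)_+^3$, which has compact support in $\mathcal Y\setminus E$ and increases to $1$ as $T\to\infty$. We have $(\alpha-\beta)/N=\partial\log N-2\beta/N$ and $2|\beta|/N\le|\nabla''\xi|$. Integrating by parts, the left side of (3) contributes at most
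$$\int\Delta\eta\,\log N+\|\partial\eta\|\,\|\nabla''\xi\|.\tag{4}$$

Another integration by parts gives
$$I_T:=\frac1T\int_{\ell>-T}|\partial\ell|^2=\int(1+\ell/T)_+(-\Delta\ell)\ \longrightarrow\ n\,E\cdot[\chi]^{n-1}.$$
In particular, $\|\partial\eta\|^2\le9I_T/T\to0$. On $\{\ell>-T\}$ we have, with $C$ independent of $T$,
$$\Delta\eta\le\frac{6|\partial\ell|^2}{T^2}+\frac CT,\qquad|\partial\ell|^2\le Ce^{-\ell}\le Ce^T,\qquad0\le\log N\le\min(N,\ T+e^{-T}N).$$
Hence
$$\int\Delta\eta\,\log N\le6I_T+\Big(\frac{6C}{T^2}+\frac CT\Big)\int N.$$
Since $N$ is integrable, the upper limit of (4) is at most $6n\,E\cdot[\chi]^{n-1}$. ∎

Now give $\tilde Y$ the pullback of the metric $\omega$ from Proposition 2.

**Lemma 4.** *(i) $C_c^\infty(\tilde Y)$ is dense in $W^{1,2}(\tilde Y)$.*

*(ii) If $u\in W^{1,2}(\tilde Y)$ and $\Delta u\in L^2$, then $\|\nabla^2u\|\le C_n\|u-\Delta u\|$.*

*Proof.* (i) View $v\in W^{1,2}(\tilde Y)$ as a section of $\mathcal H$. The bounded sections $v/\sqrt{1+|v|^2/k}$ converge to $v$ in $W^{1,2}$ by dominated convergence. If $|v|$ is bounded, then $\eta_Tv\to v$ in $W^{1,2}$ by Proposition 2(c). Finally, a section with compact support in $Y^\circ$ is approximated by taking a partition of unity, keeping finitely many sheets, and mollifying.

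(ii) By (i), for each $f\in L^2$ the equation $u-\Delta u=f$ has a unique solution in $W^{1,2}$, which depends continuously on $f$. So it suffices, for real $f\in C_c^\infty(\tilde Y)$, to construct one $W^{1,2}$ solution satisfying the estimate.

We first solve the equation for $\omega_\delta$, using Demailly's device of complete metrics [Dem]. For $C$ large and $s>0$, consider the Kähler metric
$$\omega_\delta+s\big(C\kappa-dd^c\log(-\ell)\big)$$
on $\mathcal Y\setminus E$. It is complete, since the proper function $\log(-\ell)$ has bounded gradient. For this metric, the Riesz theorem and elliptic regularity give a smooth section $u$ of $\mathcal H$ with
$$u-\Delta u=f,\qquad\|u\|^2+2\|\partial u\|^2+\|\Delta u\|^2=\|f\|^2.$$
On a Kähler orbifold, $\sum_k\nabla_ku_{j\bar k}=\partial_j\Delta u$, with no curvature term. Integrating by parts twice against the square of a cutoff $\eta$ therefore gives
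$$\int\eta^2|\nabla''\partial u|^2=\int\eta^2|\Delta u|^2+O\Big(\int\eta\,|\nabla\eta|\,|\partial u|\,|\nabla''\partial u|\Big).$$
By completeness we can let $\eta\to1$ with $\sup|\nabla\eta|\to0$. Hence $\|\nabla''\partial u\|=\|\Delta u\|$.

Let $s\to0$. Interior estimates and Fatou's lemma give a smooth solution $u_\delta$ on $\mathcal Y\setminus E$ for the metric $\omega_\delta$, with
$$\|u_\delta\|^2+\|\partial u_\delta\|^2+\|\nabla''\partial u_\delta\|^2\le\|f\|^2.\tag{5}$$
Apply Lemma 3 to $\chi=\omega_\delta$ and $\xi=\partial u_\delta/\sqrt R$. We obtain
$$\int\frac{|\nabla'\partial u_\delta|^2}{(1+|\partial u_\delta|^2/R)^2}\le\|f\|^2+R\Big(\int q_\delta\,\omega_\delta^n+6n\,E\cdot[\omega_\delta]^{n-1}\Big).\tag{6}$$
The bracket tends to $0$ with $\delta$, by Proposition 2(a) and because $E\cdot L^{n-1}=0$.

By Proposition 2(b) and interior estimates, the $\mathcal H$-norm $|\partial u_\delta|$ is bounded on compact subsets of $Y^\circ$, uniformly in $\delta$. Likewise, a subsequence of the $u_\delta$ converges in $C^\infty_{\rm loc}(\tilde Y)$ to a solution $u$ for $\omega$. By (5), $u\in W^{1,2}$ and $\|\nabla''\partial u\|\le\|f\|$.

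Restrict the integral on the left of (6) to a compact subset of $Y^\circ$. Let $\delta\to0$, then let $R\to\infty$, and finally exhaust $Y^\circ$. This gives $\|\nabla'\partial u\|\le\|f\|$. Since $u$ is real, these two bounds control $\nabla^2u$. ∎

## 5. Virtual nilpotence

Lemma 4 replaces completeness in the argument of Li and Yau [LY]. Deriving a packing bound from the heat flow is in the spirit of [BBG].

**Proposition 5.** *Balls in $(\tilde Y,\omega)$ have finite volume. Every ball of radius $4$ is covered by $K$ balls of radius $1$, where $K$ depends only on $n$.*

*Proof.* Put $\mathcal L=\partial_t-\Delta$.

**A maximum principle.** *Let $v$ be smooth on $\tilde Y\times[0,1]$, with $\mathcal Lv\le0$ and $v(0)\le0$. If $v_+(t)$ is bounded in $W^{1,2}$, then $v\le0$.*

Indeed, $v_+$ is a weak subsolution. So $w(t)=\int_0^tv_+\in W^{1,2}$ satisfies $\Delta w\ge v_+$ weakly. By Lemma 4(i) we may test against $w$, which gives $\int v_+w\le-\|\nabla w\|^2\le0$. Thus $\partial_t(w^2)=2v_+w=0$, and $w=0$.

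**The gradient is bounded.** Let $P_t$ be the heat semigroup of the Friedrichs Laplacian. It improves positivity and contracts every $L^p$ norm. Take $0\le f\in C_c^\infty(\tilde Y)$ with $\int f=1$, and put $u=P_tf$ for $0\le t\le1$.

The function $u$ is smooth up to $t=0$. Both $u$ and $\Delta u=P_t\Delta f$ are bounded in $L^\infty$ and in $W^{1,2}$. By Lemma 4(ii), $\nabla^2u$ is bounded in $L^2$.

Put $h=\sqrt{1+|\nabla u|^2}$. Bochner's formula and $|\nabla h|\le|\nabla^2u|$ give $\mathcal Lh\le h$. The function $v=e^{-t}h-\sup h(\cdot,0)$ satisfies $v_+\le|\nabla u|$ and $|\nabla v|\le|\nabla^2u|$. So the maximum principle applies to it, and $\nabla u$ is bounded.

**The Li–Yau inequality.** For $s>0$ put $U=u+s$, $I=|\nabla U|^2/U$ and $Q=I-\Delta U=-U\Delta\log U$. Bochner's formula gives
$$\mathcal LI=-2U\big(|\nabla^2\log U|^2+\operatorname{Ric}(\nabla\log U,\nabla\log U)\big)\le I-\frac{Q^2}{nU}.$$
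Hence $v=t^2I-(t^2+t^3/3)\Delta U-3ntU$ satisfies
$$\mathcal Lv\le(2t+t^2)Q-\frac{t^2Q^2}{nU}-3nU\le\Big(\frac{9n}4-3n\Big)U\le0.$$
Since $\nabla u$ is bounded and $U\ge s$, the function $I$ is bounded in $W^{1,2}$. So are $v+3nts$ and therefore $v_+$. The maximum principle gives $v\le0$. Dividing by $t^2(1+t/3)$ and letting $s\to0$, we obtain
$$\frac{|\nabla u|^2}{2u}\le\partial_tu+\frac{3n}tu\qquad(0<t\le1).\tag{7}$$

Along any path of constant speed $l/t$, inequality (7) gives $\frac{d}{dr}\log u\ge-3n/r-l^2/(2t^2)$ at time $r$. Integrating over $r\in[t,2t]$ yields
$$P_tf(x)\le2^{3n}e^{d(x,y)^2/2t}\,P_{2t}f(y)\qquad(0<t\le\tfrac12).\tag{8}$$
By scaling and approximation, (8) holds for all $0\le f\in L^2$. It also shows that the integrable function $u(\cdot,1)$ has a positive lower bound on each ball. So balls have finite volume.

**Packing.** Integrating (7) gives $\int_t^{2t}\!\int|\nabla u|^2/u\le2+6n$ for $t\le1/2$. By Cauchy–Schwarz and summation over dyadic intervals,
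$$\int_0^t\!\!\int|\nabla u|\le C_n\sqrt t.$$
Put $\zeta_x=(1-2d(x,\cdot))_+$, which lies in $W^{1,2}$ because balls have finite volume. By symmetry of $P_t$ and Lemma 4(i),
$$\Big|\int(P_t\zeta_x-\zeta_x)f\Big|=\Big|\int_0^t\!\!\int\langle\nabla\zeta_x,\nabla u\rangle\Big|\le2C_n\sqrt t.$$
As $f$ is arbitrary, $|P_t\zeta_x-\zeta_x|\le2C_n\sqrt t$ everywhere. Fix $t=t(n)\le1/2$ so small that $P_t\zeta_x(x)\ge1/2$ for all $x$.

Let $x_1,\dots,x_k\in B(y,4)$ have mutual distances at least $1$. Then $\sum\zeta_{x_j}\le1$, so (8) gives
$$\frac k2\le\sum_jP_t\zeta_{x_j}(x_j)\le2^{3n}e^{8/t}\,P_{2t}\Big(\sum_j\zeta_{x_j}\Big)(y)\le2^{3n}e^{8/t}.$$
A maximal such set of points gives the required covering. ∎

**Corollary 6.** *The group $G$ is virtually nilpotent.*

*Proof.* A sufficiently small ball in $\tilde Y$ has pairwise disjoint $G$-translates, all of the same volume. Since balls have finite volume, the sets $\{\gamma:d(x,\gamma x)\le r\}$ are finite. So (BGT) applies, with $K$ independent of $\varepsilon$.

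It remains to make a set of generators short, which we do as in [DPS]. Fix generators $g_1,\dots,g_r$ of $G$, a Kähler form $\omega_Y$ on $Y$, and a small closed coordinate ball $\mathbb B\subset\tilde Y$. Since $\tilde Y$ is connected and $g_j$ preserves orientation, there is a smooth path of embeddings $\mathbb B\to\tilde Y$ from the inclusion to $g_j|_{\mathbb B}$.

These paths do not depend on $\varepsilon$. They sweep out a compact set, and with respect to $\omega_Y$ their speeds are bounded above and their Jacobians are bounded below. Therefore
$$\int_{\mathbb B}\sum_jd_\omega(x,g_jx)^2\,\omega_Y^n\le C\int_{Y^\circ}\omega\wedge\omega_Y^{n-1}\le C\varepsilon\,L\cdot[\omega_Y]^{n-1},$$
with $C$ independent of $\varepsilon$. The last step uses Fatou's lemma. For small $\varepsilon$, some $x\in\mathbb B$ thus has $d_\omega(x,g_jx)<\varepsilon(K)$ for all $j$. Now apply (BGT). ∎

## 6. Proof of Theorem 1

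**Step 1: a finite cover.** By Corollary 6, $G$ has a torsion-free nilpotent normal subgroup $G'$ of finite index. Let $X'\to X$ be the normalization of $X$ in the corresponding finite cover of $X_{\rm reg}\setminus\operatorname{Supp}D_{\rm st}$.

The ramification index $e_i$ over $D_i$ is the order of $\gamma_i$ in $G/G'$. As $G'$ is torsion-free, this is also its order in $G$. Thus $e_i$ divides $m_i$, and $G$ is also defined by the relations $\gamma_i^{e_i}=1$. The conjugates of the $\gamma_i^{e_i}$ are exactly the meridians of the divisors of $X'$ over $D_{\rm st}$. Hence $\pi_1(X'_{\rm reg})=G'$.

Since $e_i\le m_i$, the crepant pullbacks of $D$ and $B$ to $X'$ are effective. Under pullback, log discrepancies are multiplied by ramification indices [KM, proof of Proposition 5.20]. So we obtain a klt pair on $X'$, together with a completion having an lc centre finite over $V$.

Replacing $X$ by $X'$, we may assume that $\pi:=\pi_1(X_{\rm reg})$ is torsion-free nilpotent. We must show that $\pi\cong\mathbb Z^{2q}$ with $q\le\dim V$.

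**Step 2: $V$ dominates the Albanese variety.** We follow Zhang's method [Zha]. Take a resolution $\mu:Y\to X$ as in §2, with Albanese map $\alpha:Y\to A$, and put $q=\dim A$. Since $X$ has rational singularities [KM, Theorem 5.22], $\alpha$ factors through $X$ [Kaw, Lemma 8.1].

Choosing $Y$ high enough, we may assume two more things.

- The map $\alpha$ factors as $Y\xrightarrow{g}S\to\alpha(Y)$, where $S$ is smooth and projective, $g$ has connected fibres, and $S\to\alpha(Y)$ is generically finite.
- If $V\ne X$, then $V$ is the image of a coefficient-one component $E_0$ of $B_Y$.

We need the following observation, essentially due to Lazarsfeld (see [KL]).

> If $P,Q\ge0$ are divisors on $Y$, $P$ is exceptional, and $P-Q$ is pseudo-effective, then $Q\le P$.

To prove it, cancel the common components of $P$ and $Q$. For each $k>0$, the big divisor $L+k(P-Q)$ is $\mathbb Q$-linearly equivalent to some $R\ge0$. Then $R+kQ\sim_{\mathbb Q}L+kP$. As $P$ is exceptional, this forces $R+kQ\ge kP$, and hence $R\ge kP$. So $L-kQ\sim_{\mathbb Q}R-kP\ge0$ for every $k$, which implies $Q=0$.

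Write $B_Y=B^h+B^v-B^-$. Here $B^h$ and $B^v$ are the $g$-horizontal and $g$-vertical parts of the positive part of $B_Y$, and $B^-\ge0$ is exceptional. By (1), $K_Y+B^h+B^v+M\equiv B^-$ is pseudo-effective.

Add a small ample class to $M$, represent the sum by a general divisor with small coefficient, and apply (CP). Letting the ample class tend to $0$, we find that
$$K_{Y/S}+B^h+M\equiv B^--B^v-g^*K_S$$
is pseudo-effective.

The invariant forms of degree $\dim S$ on $A$ pull back to sections of $K_S$, not all zero. For every $Z\in|K_S|$, the observation gives
$$B^v+g^*Z\le B^-.$$
Consequently $B^v=0$ and $h^0(K_S)=1$.

The pulled-back forms are the Plücker coordinates of the Gauss map of $\alpha(Y)$, so this Gauss map is constant. Thus $\alpha(Y)$ is a translate of an abelian subvariety, and therefore equals $A$. If $V\neq X$, then $B^v=0$ shows that $E_0$ also maps onto $A$. In either case $V$ maps onto $A$, so $q\le\dim V$.

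**Step 3: $\pi$ is abelian.** This is Campana's argument [Cam], applied to $U=Y\setminus E$, whose fundamental group is $\pi$. With rational coefficients there is an exact sequence
$$0\to H^1(Y)\to H^1(U)\to\bigoplus_{E_i\subset E}\mathbb Q\,E_i\to H^2(Y)\to H^2(U).$$
By the negativity lemma [KM, Lemma 3.39], no nonzero exceptional divisor has degree zero on all $\mu$-contracted curves. On the other hand, every class in $\alpha^*H^2(A)$ has degree zero on these curves. So the classes of the components of $E$ are linearly independent modulo $\alpha^*H^2(A)$.

Moreover, $\alpha^*$ is injective, because $\alpha$ is a surjective morphism of projective manifolds. It follows that $H^1(A)\to H^1(U)$ is bijective and that $H^2(A)\to H^2(U)$ is injective. The latter map factors through $H^2(\pi)$.

Thus $\pi\to\pi_1(A)=\mathbb Z^{2q}$ satisfies the hypotheses of (St). All successive quotients of the lower central series of $\pi$, except the first, are therefore finite. As $\pi$ is nilpotent and torsion-free, $[\pi,\pi]=1$. Hence $\pi\cong\mathbb Z^{2q}$, with $q\le\dim V$. ∎

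**Remark.** If $-(K_X+D)$ is nef, take $B=D$ and $M=-\mu^*(K_X+D)$. So Theorem 1 contains virtual abelianity in the nef and Calabi–Yau cases. If $-(K_X+D)$ is also big, then $q=h^1(X',\mathcal O_{X'})=0$ by Kawamata–Viehweg vanishing. This recovers Braun's finiteness theorem for weak log Fano pairs.
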